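\documentclass[10pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\E{\mathbf E}
\def\e{\epsilon}
\def\one{\mathbf 1}

\begin{document}

\title{Group actions, the Mattila integral and Fubini's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mattila integral controls the $L^2$-norm of the natural measure on a distance set. Liu extended it to Lipschitz maps whose level sets are the orbits of a locally compact group. We prove his theorem by computing one double integral in two ways. The proof needs neither the coarea formula nor surface measures on level sets, and it establishes the comparison with Haar measure that the original proof only asserts. Read literally, the theorem is false. We supply three regularity hypotheses, show that none can be dropped, and check that our argument also covers every case in which the original argument is valid.
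\end{abstract}

\maketitle

\section{Introduction}

\subsection{Falconer-type problems}
The Falconer distance conjecture, which goes back to \cite{Fal85}, says that a compact set $E\subset\R^d$, $d\geq2$, of Hausdorff dimension greater than $\frac d2$ determines a set of distances of positive Lebesgue measure. A proof has recently been announced (\cite{OAI26}). The classical threshold $\frac d2+\frac13$ of Wolff (\cite{Wol99}) and Erdogan (\cite{Erd05}) rests on a criterion of Mattila (\cite{Mat87}): the distance set has positive measure as soon as $E$ carries a probability measure $\mu$ with
\begin{equation}\label{mattila}
\mathcal M(\mu)=\int_0^\infty\left(\int_{S^{d-1}}|\widehat\mu(r\theta)|^2\,d\theta\right)^2r^{d-1}\,dr<\infty.
\end{equation}

Greenleaf, Iosevich, Liu and Palsson (\cite{GILP15}) interpreted $\mathcal M(\mu)$ as an integral over rigid motions, and derived the criterion by a covering argument in $O(d)$; see also \cite{HIR17}. Liu (\cite{Liu19}) then gave a shorter and more general derivation based on the coarea formula. It reappears in \cite{Liu17} and \cite[Appendix]{Liu18}, and is the simplest one we know of. The purpose of this note is to simplify it further. Our references to \cite{Liu19} are to the arXiv version.

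\vskip.125in
Here is Liu's setting. Let $E_1,\dots,E_{k+1}\subset\R^d$ be compact, and put $n=d(k+1)$ and $\E=E_1\times\cdots\times E_{k+1}$. Let $\Phi:\R^n\to\R^m$ be Lipschitz, with Jacobian $J_m\Phi\neq0$ on $\E$, and write $\Delta_\Phi=\Phi(\E)$. A locally compact group $G$ with right Haar measure $\lambda_G$ acts continuously on $\R^d$, hence diagonally on $\R^n$, and
\begin{equation}\label{orbits}
\Phi(x)=\Phi(y)\iff y=gx\ \text{ for some }g\in G.
\end{equation}
Fix $\phi\in C_0^\infty(\R^d)$ with $\phi\geq0$ and $\int\phi=1$, and let $\phi^\e=\e^{-d}\phi(\cdot/\e)$. Given probability measures $\mu_j$ on $E_j$, put $\mu_j^\e=\mu_j*\phi^\e$ and define a probability measure $\nu^\e$ on $\R^m$ by
\begin{equation}\label{defnu}
\nu^\e(T)=\int_{\Phi^{-1}(T)}F(x)\,dx,\qquad\text{where } F(x^1,\dots,x^{k+1})=\prod_{j=1}^{k+1}\mu_j^\e(x^j).
\end{equation}

Theorem 1.1 of \cite{Liu19} is stated with no further assumption. In that form it cannot be proved, because both of its conclusions can fail (Proposition \ref{examples}). We first prove it under the following hypotheses, in which $U$ is some bounded open neighborhood of $\E$. The general form is Theorem \ref{general}.
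\begin{itemize}
\item[(H1)] Each point of $\E$ has an open neighborhood on which $\Phi$ consists of the first $m$ coordinates of a bi-Lipschitz map onto an open cube in $\R^n$.
\item[(H2)] $|gB|\approx|B|$ whenever the Borel sets $B$ and $gB$ lie in $U$, uniformly for $g$ in compact subsets of $G$.
\item[(H3)] The set $S=\{g\in G: gU\cap U\neq\emptyset\}$ has compact closure.
\end{itemize}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H3)}. Then for all sufficiently small $\e>0$,
\begin{equation}\label{genMat}
\int|\widehat{\nu^\e}(\xi)|^2\,d\xi\approx\int_G\prod_{j=1}^{k+1}\left(\int_{\R^d}\mu_j^\e(x)\,\mu_j^\e(gx)\,dx\right)d\lambda_G(g),
\end{equation}
with constants independent of $\e$ and of the $\mu_j$. If the right side stays bounded as $\e\to0$, then $|\Delta_\Phi|>0$. This last assertion and the inequality $\lesssim$ in \eqref{genMat} hold without {\rm(H3)}.
\end{theorem}

If $\Phi$ is $C^1$ near $\E$, then (H1) follows from $J_m\Phi\neq0$ by the inverse function theorem. Hypothesis (H2) holds for every smooth action of a Lie group. So in the smooth case the only addition to Liu's assumptions is (H3), and it is used only for the inequality $\gtrsim$.

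In the applications in \cite{Liu19}, $\Phi$ is a product of distances or the area form $x\cdot y^\perp$, and $G$ is a closed group of volume-preserving affine maps. All three hypotheses hold there once $\Phi\neq0$ on $\E$. The zero level set in these examples need not be a single orbit. This is harmless, since the proof of Theorem \ref{main} uses $\Phi$ and \eqref{orbits} only on $U$.

\subsection{The role of the hypotheses}
Liu writes the density of $\nu^\e$ as a surface integral by the coarea formula, replaces surface measure by the image of Haar measure, and applies the coarea formula again. The middle step requires that, on a compact neighborhood $K$ of $\E$,
\begin{equation}\label{tacit}
J_m\Phi\approx1\ \text{ a.e.},\qquad \lambda_G\{g:gx\in B\}\approx\mathcal H^{n-m}(B\cap Gx)\quad(x\in K,\ B\subset K\text{ Borel}).
\end{equation}
The first relation is used tacitly. The second is the claim $\psi\approx1$ in \cite[Section 2.2]{Liu19}, which is stated there without proof.

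Our argument does not pass through \eqref{tacit}. It uses (H1)--(H3) only to check two properties of Lebesgue measure on $U$, and any other measure with these properties would do. As a result, no case covered by Liu's argument is lost, however rough $\Phi$ and the action may be.

\begin{theorem}\label{general}
In place of {\rm(H1)--(H3)}, suppose that there are a compact neighborhood $K$ of $\E$ and a finite Borel measure $\omega$ on $\R^n$ such that
\begin{equation}\label{omega}
\omega(\Phi^{-1}(T))\approx|T|,\qquad\int_G\omega(g^{-1}B)\,d\lambda_G(g)\approx|B|
\end{equation}
for all Borel sets $T\subset\Phi(K)$ and $B\subset K$. Then \eqref{genMat} holds whenever $F$ is supported in $K$, and $|\Delta_\Phi|>0$ if its right side stays bounded as $\e\to0$. Such a measure $\omega$ exists whenever \eqref{tacit} holds.
\end{theorem}

Some addition to the original statement is unavoidable.

\begin{proposition}\label{examples}
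In Liu's setting, \eqref{genMat} can fail when any one of {\rm(H1)--(H3)} is omitted and the other two are kept. When {\rm(H2)} is omitted, the right side of \eqref{genMat} can tend to $0$ although $\Delta_\Phi$ is a single point.
\end{proposition}

The proof of Theorem \ref{main} is contained in Section \ref{rigorous} and uses nothing from the later sections.

\vskip.125in
{\bf Notations.} We write $X\lesssim Y$ if $X\leq CY$ with $C$ independent of $\e$, of the $\mu_j$, and of the test sets and functions involved, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Lebesgue measure is $|\cdot|$ and Hausdorff measure is $\mathcal H^s$. We take $\lambda_G$ to be $\sigma$-finite, so that Fubini's theorem applies to non-negative integrands.\footnote{This is automatic under (H3), and also when the right side of \eqref{genMat} is finite. In either case some point $x$ has an open neighborhood $O$ for which $W=\{g:gx\in O\}$ has finite measure. Countably many sets $g_iO$ cover $Gx$, and then $G=\bigcup g_iW$.}

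\section{Proof of Theorem \ref{main}}

\subsection{Idea of the proof}
Choose $x$ uniformly in $U$ and $g$ according to Haar measure. Then $y=gx$ is roughly uniformly distributed near $\E$, while $t=\Phi(x)=\Phi(y)$ is roughly uniformly distributed near $\Delta_\Phi$. Now consider
$$\int_U\int_G\one_T(\Phi(x))\,F(gx)\,d\lambda_G(g)\,dx.$$
In the variable $y$ this is comparable to $\nu^\e(T)$. In the variable $t$ it is comparable to $\int_Th(t)\,dt$, where $h(t)$ is the Haar integral of $F$ along the orbit $\Phi^{-1}(t)$. So $\nu^\e$ has density comparable to $h$, and integrating against $\nu^\e$ gives \eqref{genMat}.

The relation $\nu^\e\approx h$, and the idea of using it for only one of the two factors in $\int(\nu^\e)^2$, are taken from \cite{Liu19}. Formulas of this type are classical in statistics, where they give the density of a maximal invariant and go back to Stein and Wijsman; see \cite{Bon76} and, for proper actions, \cite{And82}. Interchanging a Haar integral with an integral against a cut-off is the standard device behind Weil's quotient integral formula (\cite[Section 2.6]{Fol95}). Our observation is that the crude cut-off $\one_U$ already gives the whole theorem, with no quotient measure or surface measure to construct.

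\subsection{Rigorous proof}\label{rigorous}
We begin with the two changes of variables. Cover $\E$ by finitely many neighborhoods $Q\subset U$ as in (H1), and replace $U$ by their union; this preserves (H2) and (H3). Bi-Lipschitz maps change volume by a bounded factor, and on each cube $\Phi$ becomes a coordinate projection. Hence $|Q\cap\Phi^{-1}(T)|\approx|T\cap\Phi(Q)|$ for Borel $T\subset\R^m$. Summing over $Q$, we get
\begin{equation}\label{changet}
\int_Uu(\Phi(x))\,dx\approx\int_{\Phi(U)}u(t)\,dt\qquad\text{for Borel }u\geq0.
\end{equation}

Fix a compact neighborhood $K\subset U$ of $\E$. Since the action is continuous, the identity of $G$ has a compact neighborhood $V$ such that $K\subset gU$ for all $g\in V$. Let $f\geq0$ be a Borel function vanishing outside $K$. By (H2),
$$\int_Uf(gx)\,dx\approx\int_{gU}f(y)\,dy,$$
uniformly for $g$ in compact sets. The right side is at most $\int f$, equals $\int f$ for $g\in V$, and vanishes for $g\notin S$. Integrating over $V$ for the lower bound and over $S$ for the upper bound, we get
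\begin{equation}\label{changey}
\int f(y)\,dy\approx\int_U\int_Gf(gx)\,d\lambda_G(g)\,dx.
\end{equation}

\vskip.125in
Now let $\e$ be so small that $F$ is supported in $K$. By \eqref{orbits} and the right invariance of $\lambda_G$, the formula
\begin{equation}\label{defh}
h(\Phi(x))=\int_GF(gx)\,d\lambda_G(g),\qquad x\in U,
\end{equation}
defines a function $h$ on $\Phi(U)$, which we extend by zero. It is Borel: the right side is lower semicontinuous in $x$ by Fatou's lemma, so the sets $\{h>c\}$ are $\sigma$-compact.

For a Borel set $T\subset\R^m$, apply \eqref{changey} to $f=F\,\one_{\Phi^{-1}(T)}$ and then \eqref{changet} to $u=\one_T\,h$. Since $f(gx)=F(gx)\one_T(\Phi(x))$, this gives
\begin{equation}\label{key}
\nu^\e(T)\approx\int_U\one_T(\Phi(x))\,h(\Phi(x))\,dx\approx\int_Th(t)\,dt.
\end{equation}
Thus $\nu^\e$ has a density, and $\nu^\e(t)\approx h(t)$ for almost every $t$. By Plancherel and \eqref{defnu},
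\begin{equation}\label{finish}
\int|\widehat{\nu^\e}(\xi)|^2\,d\xi=\int\nu^\e(t)^2\,dt\approx\int h\,d\nu^\e=\int_G\int_{\R^n}F(x)\,F(gx)\,dx\,d\lambda_G(g).
\end{equation}
As $F$ is a product, this is \eqref{genMat}. We used (H3) only for $\gtrsim$ in \eqref{changey}, so without it \eqref{key} and \eqref{finish} still hold with $\lesssim$.

Finally, $\nu^\e$ is a probability measure on the closed $C\e$-neighborhood $\Delta^\e$ of $\Delta_\Phi$. If the right side of \eqref{genMat} is at most $M$, then by Cauchy--Schwarz
$$1\leq|\Delta^\e|\int\nu^\e(t)^2\,dt\lesssim M\,|\Delta^\e|.$$
Since $\Delta_\Phi$ is compact, $|\Delta^\e|\to|\Delta_\Phi|$ as $\e\to0$. Hence $|\Delta_\Phi|\gtrsim1/M$. \qed

\begin{remark}
For the conclusion $|\Delta_\Phi|>0$, hypothesis (H1) can be weakened to the absolute continuity of the measure $\tau(T)=|U\cap\Phi^{-1}(T)|$. Indeed, under (H2) alone the first step in \eqref{key} gives $d\nu^\e/d\tau\lesssim h$. Cauchy--Schwarz in $L^2(\tau)$ then gives $1\lesssim\tau(\Delta^\e)\int h\,d\nu^\e$, so $\tau(\Delta_\Phi)>0$.

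This applies to $\Phi(x,y)=|x-y|$ on $E\times E$, diagonal included, with $G$ the group of rigid motions. For $\mu_1=\mu_2=\mu$, Plancherel in the translation variable shows that the right side of \eqref{genMat} is a constant multiple of $\mathcal M(\mu*\phi^\e)\leq\mathcal M(\mu)$. We recover Mattila's criterion \eqref{mattila}.
\end{remark}

\section{Proof of Theorem \ref{general}}
Replace $\int_U\cdots\,dx$ by $\int\cdots\,d\omega(x)$ in Section \ref{rigorous}. The two relations in \eqref{omega} give \eqref{changet} for $u$ vanishing outside $\Phi(K)$, and \eqref{changey} for $f$ vanishing outside $K$. Define $h$ by \eqref{defh} for all $x\in\R^n$. It vanishes outside $\Phi(K)$, so \eqref{key} and the rest of the proof are unchanged.

It remains to translate \eqref{tacit} into \eqref{omega}. Two standard facts are needed, for this translation only. First, a continuous surjection between compact metric spaces has a Borel right inverse (\cite{FM43}). Second, for Lipschitz $\Phi$ and Borel $B$ one has the coarea formula (\cite[3.2.11]{Fed69})
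$$\int\mathcal H^{n-m}(B\cap\Phi^{-1}(t))\,dt=\int_BJ_m\Phi(x)\,dx.$$

Let $t\mapsto x_t$ be a Borel right inverse of $\Phi:K\to\Phi(K)$, and let $\omega$ be the image under it of Lebesgue measure on $\Phi(K)$. Then $\omega(\Phi^{-1}(T))=|T|$ for $T\subset\Phi(K)$. For $B\subset K$, Fubini's theorem and \eqref{tacit} give
$$\int_G\omega(g^{-1}B)\,d\lambda_G(g)=\int_{\Phi(K)}\lambda_G\{g:gx_t\in B\}\,dt\approx\int\mathcal H^{n-m}(B\cap\Phi^{-1}(t))\,dt\approx|B|,$$
as required. \qed

\section{Proof of Proposition \ref{examples}}
We take $d=k=m=1$ and $\phi$ supported in $[-1,1]$. The sets $E_1,E_2$ are single points, so $\mu_1,\mu_2$ are Dirac masses. Taking $d$-fold products gives examples in every dimension. In each case \eqref{orbits} and the two retained hypotheses are immediate.

\vskip.125in
\emph{Omitting} (H1). Let
$$q(s)=\int_0^s\min\Big\{1,\ \inf_{j\geq1}4^j|r-2^{-j}|\Big\}\,dr.$$
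The integrand is positive almost everywhere, and equals $1$ outside the intervals $|r-2^{-j}|<4^{-j}$. So $q$ is an increasing Lipschitz bijection of $\R$ with $q(s)=s+O(s^2)$, while $1/q'$ is not integrable near any of the points $2^{-j}$. Let $G=\R$ act by translations, and take $\Phi(x,y)=q(x-y)$ and $E_1=E_2=\{0\}$. Then $J_1\Phi(0,0)=\sqrt2$.

The measure $\nu^\e$ is the image under $q$ of $w(s)\,ds$, where $w(s)=\int\phi^\e(x)\phi^\e(x+s)\,dx$ is continuous and $w(0)>0$. The left side of \eqref{genMat} is therefore $\int w^2/q'=\infty$, and the right side is $\int w^2<\infty$.

\vskip.125in
\emph{Omitting} (H2). Let $p$ be a smooth increasing Lipschitz bijection of $\R$ with $p(x)=x^3$ on $[-2,2]$. Let $G=\R$ act by $gx=p^{-1}(p(x)+g)$, and take $\Phi(x,y)=p(y)-p(x)$, $E_1=\{0\}$ and $E_2=\{1\}$. Then $J_1\Phi(0,1)=3$ and $\Delta_\Phi=\{1\}$.

For $\e\leq1$, both factors on the right side of \eqref{genMat} are at most $\|\phi\|_\infty/\e$, and the first vanishes unless $|g|\leq2\e^3$. So the right side is $O(\e)$. The left side is $\gtrsim1/\e$, because $\nu^\e$ is a probability measure on an interval of length $O(\e)$.

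\vskip.125in
\emph{Omitting} (H3). Let $G=\R^2$ act by $(a,b)x=x+a$, and take $\Phi(x,y)=x-y$ and $E_1=E_2=\{0\}$. With $w$ as above, the left side of \eqref{genMat} is $\int w^2<\infty$, and the right side is $\iint w(a)^2\,da\,db=\infty$. \qed

\end{document}
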